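\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1.2in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Radon numbers and the complexity of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that convexity spaces with a bounded Radon number satisfy one-sided versions of the main theorems of Vapnik--Chervonenkis theory, with polynomial bounds and without any separation axiom. Any $n$ convex sets have polynomially many maximal intersecting subfamilies. As consequences we get a sampling theorem for the depth of a family, a cutting lemma, and one-sided $\eps$-approximants. Each of the four properties characterizes bounded Radon number. For arbitrary convex sets in $\R^d$ our cuttings have size $O(\eps^{-d})$, which is optimal.
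\end{abstract}

\maketitle

\section{Introduction}

Radon's lemma \cite{radon} states that any $d+2$ points in $\R^d$ can be split into two parts with intersecting convex hulls. It is an old question how much of combinatorial convexity follows from this fact alone. Levi \cite{levi} deduced Helly's theorem from it, and Jamison \cite{jamison} deduced a weak form of Tverberg's theorem. Holmsen and Lee \cite{HL} proved that it implies a fractional Helly theorem, and hence, by the work of Alon, Kalai, Matou\v{s}ek, and Meshulam \cite{akmm}, a weak $\eps$-net theorem and a $(p,q)$ theorem. P\'alv\"olgyi \cite{palvolgyi} used their result to show that the Tverberg numbers grow linearly.

For set systems of bounded VC-dimension, theorems of this kind come from a single counting statement, the Sauer--Shelah lemma \cite{sauer, shelah}. The same lemma gives much more precise information, such as the uniform convergence of samples, $\eps$-approximations \cite{VC}, and polynomial packing bounds \cite{haussler}. None of this applies directly to convex sets, whose VC-dimension is infinite already in the plane. Recent work has brought VC-theory into abstract convexity by assuming that the space has half-spaces, or by replacing the Radon number with a stronger invariant \cite{CHJL, HP, KS, MY}.

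Here we show that no such assumption is needed. The Radon number has its own Sauer--Shelah lemma, and the main consequences of that lemma survive if one asks for an inequality in one direction only.

\medskip

A {\em convexity space} is a pair $(X,\mathcal{C})$, where $X$ is a non-empty set and $\mathcal{C}$ is a family of subsets of $X$ that contains $\emptyset$ and $X$ and is closed under intersections. The members of $\mathcal{C}$ are the {\em convex sets}, and $\conv(Y)$ denotes the smallest convex set containing $Y$. The {\em Radon number} is the least $r$ such that any $r$ points of $X$ can be partitioned into two parts whose convex hulls meet. The {\em Helly number} is the least $h$ such that every finite family of convex sets with empty intersection has a subfamily of at most $h$ sets with empty intersection.

Besides $\R^d$, spaces with a bounded Radon number include the convex lattice sets in $\mathbb{Z}^d$, and the spaces generated by families in $\R^d$ whose intersections have bounded Betti numbers \cite{patakova}.

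\subsection*{Results}
In Theorems \ref{count}--\ref{cutting} and \ref{approx} we consider a convexity space with Radon number at most $r$, where $r\geq 3$. We set
\[c=r^2 4^r,\]
and $K$ denotes a constant that depends only on $r$.

The arrangement of $n$ convex sets can have $2^n$ different cells. Our main result says that few of them are maximal.

\begin{theorem}\label{count}
A family of $n\geq 2$ convex sets has at most $n^c$ maximal intersecting subfamilies.
\end{theorem}

{\em Remark.} The exponent must be exponential in $r$ (see section \ref{sec:count}). In $\R^d$ the bound $O(n^d)$ is classical and is proved by a sweep, a tool that a general convexity space lacks. When the Helly number is $2$, a polynomial bound follows from the theorem of Farber \cite{farber}, Alekseev \cite{alekseev}, and Balas and Yu \cite{balas} on graphs with no large induced matching. Our proof extends their method.

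\medskip

A {\em weighted family} is a finite family $F$ of convex sets with a probability measure $\nu$ on $F$. For a point $x$ we write $F_x=\{S\in F: x\in S\}$, and we call
\[\beta(\nu)=\max_{x\in X}\nu(F_x)\]
the {\em depth} of $\nu$. Let $\nu_n$ be the uniform measure on $n$ sets drawn independently from $\nu$. The depth of $\nu_n$ is unlikely to be much smaller than that of $\nu$, by the law of large numbers. The next theorem gives the non-trivial direction.

\begin{theorem}\label{sampling}
For every weighted family, every $\gamma\in(0,1]$, and every $n\geq K\gamma^{-2}\log(2/\gamma)$, we have
\[\Prob\big(\beta(\nu_n)>\beta(\nu)+\gamma\big)\leq e^{-\gamma^2n/25}.\]
\end{theorem}

This gives a fractional Helly theorem with an asymptotically optimal constant.

\begin{theorem}\label{frac}
Let $F$ be a family of $n\geq q\geq 2$ convex sets in which at least $\alpha\binom{n}{q}$ of the $q$-tuples are intersecting. Then some point lies in at least
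\[\Big(\alpha^{1/q}-K\,\frac{\log q}{q}\Big)n\]
members of $F$.
\end{theorem}

{\em Remark.} The term $\alpha^{1/q}$ cannot be improved, since $\beta n$ sets with a common point already produce about $\beta^q\binom nq$ intersecting $q$-tuples. The proof also recovers the fractional Helly theorem of \cite{HL}.

\medskip

Next we show that a bounded number of points can do the job of all the points in the space. We say that $y$ {\em $\eps$-dominates} $x$ if $\nu(F_x\setminus F_y)\leq\eps$. An {\em $\eps$-cutting} for $\nu$ is a set $N\subset X$ such that every point of $X$ is $\eps$-dominated by a point of $N$.

\begin{theorem}\label{cutting}
For every $\eps\in(0,1)$, every weighted family has an $\eps$-cutting of size at most $K\eps^{-4c}$.
\end{theorem}

\begin{theorem}\label{euclid}
For every $\eps\in(0,1)$, every weighted family of standard convex sets in $\R^d$ has an $\eps$-cutting of size $O_d(\eps^{-d})$. This bound is optimal.
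\end{theorem}

{\em Remark.} For half-spaces, Theorem \ref{euclid} follows from the cutting lemma of Chazelle and Friedman \cite{CF} by choosing a point in each simplex. In that case one may even bound the symmetric difference of $F_x$ and $F_y$. This is impossible for general convex sets. Indeed, let $\nu$ be uniform on the convex hulls of all subsets of a large set in convex position. Then for any two points $x,x'$ of that set, $F_x$ and $F_{x'}$ differ in measure $\frac12$.

\medskip

Our last application concerns point sets. For a finite multiset $P\subset X$, let $P(S)$ be the fraction of $P$ lying in $S$. Following Bukh and Nivasch \cite{BN}, we call a multiset $Q\subset X$ a {\em one-sided $\eps$-approximant} for $P$ if $Q(S)\geq P(S)-\eps$ for every convex set $S$. They proved that in $\R^d$ such approximants exist with size bounded in terms of $d$ and $\eps$. Their proof uses geometric Ramsey theory and gives a bound of tower type.

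\begin{theorem}\label{approx}
Let $h$ be the Helly number of the space. For every $\eps\in(0,1)$, every finite multiset has a one-sided $\eps$-approximant of size at most $K\eps^{-2h-5}$.
\end{theorem}

{\em Remark.} A one-sided $\frac\eps2$-approximant meets every convex set containing an $\eps$-fraction of $P$. So Theorem \ref{approx} strengthens the weak $\eps$-net theorem of \cite{HL}.

\medskip

Finally, the hypothesis on the Radon number is necessary in each case.

\begin{theorem}\label{converse}
For a convexity space the following are equivalent.
\begin{enumerate}
\item The Radon number is finite.
\item For some $n\geq1$, any $2n$ convex sets have fewer than $2^n$ maximal intersecting subfamilies.
\item For some $n$, every weighted family satisfies $\Prob(\beta(\nu_n)>\beta(\nu)+\frac14)\leq\frac12$.
\item The weighted families have $\frac18$-cuttings of bounded size.
\item The finite multisets have one-sided $\frac18$-approximants of bounded size.
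\end{enumerate}
\end{theorem}

\subsection*{Outline of paper}
We prove Theorem \ref{count} in section \ref{sec:count}, and deduce Theorems \ref{sampling} and \ref{frac} from it in section \ref{sec:sampling}. Cuttings are constructed in section \ref{sec:cuttings} and approximants in section \ref{sec:approx}. Section \ref{sec:converse} contains the proof of Theorem \ref{converse}, and a remark on the questions that we do not settle.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$, and logarithms are natural. Families may contain repeated sets, and the intersection of the empty family is $X$. The value of $K$ may change from one occurrence to the next. We use Hoeffding's inequality \cite{hoeffding}: the mean of $k$ numbers from $[0,1]$, sampled with or without replacement, exceeds its expectation by more than $t$ with probability at most $e^{-2t^2k}$. The same bound holds for the lower tail.

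\section{A counting theorem}\label{sec:count}

We will use the following classical bound repeatedly.

\begin{lemma}[Levi \cite{levi}]\label{levi}
The Helly number is at most $r-1$.
\end{lemma}

The Radon number enters the proof of Theorem \ref{count} through Lemma \ref{levi} and the next lemma. Its proof is the argument of \cite[Lemma 2.3]{HL}, applied to color classes of size two.

\begin{lemma}\label{pairs}
Let $W$ and $U_1,V_1,\dots,U_M,V_M$ be convex sets with $W\cap U_i\cap V_i=\emptyset$ for every $i$. Suppose that $W\cap T_1\cap\dots\cap T_M\neq\emptyset$ for every choice of $T_i\in\{U_i,V_i\}$. Then $M<2^{r-1}-1$.
\end{lemma}

\begin{proof}
Suppose not. We keep $2^{r-1}-1$ of the pairs and index them by the non-empty subsets $I\subset[r-1]$. For each $t\in[r]$ choose a point $x_t\in W$ which lies in $U_I$ whenever $t\in I$, and in $V_I$ whenever $t\notin I$. These points are distinct, since for $t<t'$ we have $x_t\in U_{\{t\}}$ and $x_{t'}\in V_{\{t\}}$.

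Take a Radon partition of $x_1,\dots,x_r$, and let $I$ be the index set of the part not containing $x_r$. A point common to the two hulls lies in $W\cap U_I\cap V_I$, which is a contradiction.
\end{proof}

We need a version of Lemma \ref{pairs} in which the set $W$ may vary from pair to pair. A {\em frame} of length $D\geq0$ is a sequence of pairs of convex sets $(U_1,V_1),\dots,(U_D,V_D)$ with the following properties:
\begin{enumerate}
\item[(a)] $T_1\cap\dots\cap T_D\neq\emptyset$ for every choice of $T_i\in\{U_i,V_i\}$.
\item[(b)] For every $j\in[D]$ there are sets $T_i^{j}\in\{U_i,V_i\}$, for $i<j$, such that
\[T_1^j\cap\dots\cap T_{j-1}^j\cap U_j\cap V_j=\emptyset.\]
\end{enumerate}
The $2^D$ intersections in (a) are called the {\em corners} of the frame. The empty frame has the single corner $X$.

\begin{lemma}\label{frame}
Every frame has length less than $r4^{r-1}$.
\end{lemma}

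\begin{proof}
Apply Lemma \ref{levi} to the family in (b). By (a), a subfamily with empty intersection must contain both $U_j$ and $V_j$. So there is a set $C_j\subset[j-1]$ with $|C_j|\leq r-3$ such that
\[U_j\cap V_j\cap\textstyle\bigcap_{i\in C_j}T_i^j=\emptyset.\]

Treat the indices $i\in[D]$ independently as follows. With probability $\frac1r$ declare $i$ to be {\em free}. Otherwise select one of $U_i$ and $V_i$ uniformly at random. Call $j$ {\em good} if $j$ is free and $T_i^j$ was selected for every $i\in C_j$. This happens with probability at least
\[\frac1r\Big(\frac{1-1/r}{2}\Big)^{r-3}\geq\frac{1}{er2^{r-3}}.\]
Fix an outcome with at least $D/(er2^{r-3})$ good indices, and let $W$ be the intersection of the selected sets. Then $W$ and the good pairs satisfy the hypothesis of Lemma \ref{pairs}. Hence $D<er2^{r-3}2^{r-1}<r4^{r-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
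Let the sets be $S_1,\dots,S_n$, and write $S_G=\bigcap_{i\in G}S_i$ for $G\subset[n]$. Given a frame $\Phi$, we say that $G$ is {\em $\Phi$-intersecting} if $S_G$ meets every corner of $\Phi$. We say that $G$ is {\em $\Phi$-maximal in $[k]$} if it is maximal among the $\Phi$-intersecting subsets of $[k]$.

Let $f(D)$ be the largest number of $\Phi$-maximal sets in $[k]$, over all $0\leq k\leq n$ and all frames $\Phi$ of length $D$. If there is no such frame, set $f(D)=0$. We claim that
\begin{equation}\label{recursion}
f(D)\leq 1+n^{r-1}f(D+1).
\end{equation}
By Lemma \ref{frame}, this gives $f(0)\leq\sum_{0\leq j<r4^{r-1}}n^{(r-1)j}\leq n^c$, which proves the theorem.

Fix $\Phi$ and $k$. Let $G$ be $\Phi$-maximal in $[k]$, and put $G_i=G\cap[i]$. Let $v\geq0$ be the least index such that $G_i$ is $\Phi$-maximal in $[i]$ for all $v\leq i\leq k$. For $i>v$ we have $i\in G$ if and only if $G_{i-1}\cup\{i\}$ is $\Phi$-intersecting. So $G$ is determined by $v$ and $G_v$. In particular, at most one set $G$ has $v=0$.

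Suppose $v\geq1$. Then $G_{v-1}$ is not $\Phi$-maximal in $[v-1]$, so there is an index $u\in[v-1]\setminus G$ such that $G_{v-1}\cup\{u\}$ is $\Phi$-intersecting. Since $G_v$ is $\Phi$-maximal in $[v]$, it follows that $v\in G$, and that some corner $W$ satisfies
\[W\cap S_{G_{v-1}}\cap S_u\cap S_v=\emptyset.\]
This intersection becomes non-empty if either $S_u$ or $S_v$ is omitted. By Lemma \ref{levi} there is therefore a set $B\subset G_{v-1}$ with $|B|\leq r-3$ and $W\cap S_B\cap S_u\cap S_v=\emptyset$.

Let $\Phi'$ be obtained from $\Phi$ by appending the pair $(S_B\cap S_u,\,S_B\cap S_v)$. Both $G_{v-1}\cup\{u\}$ and $G_{v-1}\cup\{v\}$ are $\Phi$-intersecting, so $S_{G_{v-1}}$ meets every corner of $\Phi'$. Thus $\Phi'$ satisfies (a), and it satisfies (b) by the choice of $B$. So $\Phi'$ is a frame and $G_{v-1}$ is $\Phi'$-intersecting.

Moreover, $G_{v-1}$ is $\Phi'$-maximal in $[v-1]$. Indeed, if $z\in[v-1]\setminus G$ and $G_{v-1}\cup\{z\}$ were $\Phi'$-intersecting, then $G_v\cup\{z\}$ would be $\Phi$-intersecting, contrary to the maximality of $G_v$.

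The triple $(v,u,B)$ determines $\Phi'$, and there are at most $n^{r-1}$ such triples. Given the triple, there are at most $f(D+1)$ possibilities for $G_{v-1}$, and each of them determines $G$. This proves \eqref{recursion}.
\end{proof}

{\em Remark.} Let $M=\lfloor(2^{r-1}-2)/(r-1)\rfloor$, and consider the space whose convex sets are the products of intervals in $\R^M$. Two parts of an $r$-point set have disjoint hulls only if some coordinate separates them, and each coordinate separates at most $r-1$ of the $2^{r-1}-1$ partitions. So the Radon number is at most $r$. The $Mk$ hyperplanes $\{x_i=j\}$, with $i\in[M]$ and $j\in[k]$, have $k^M$ maximal intersecting subfamilies. Hence the best exponent in Theorem \ref{count} is $2^{\Theta(r)}$.

\section{A sampling theorem}\label{sec:sampling}

In the argument of Vapnik and Chervonenkis \cite{VC}, a sample is compared with a second sample of the same size. We only control the maximal subfamilies, and these depend on the sample. So we double the sample indefinitely.

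\begin{proof}[Proof of Theorem \ref{sampling}]
Draw an infinite sequence of independent sets from $\nu$, and let $\beta_k$ be the depth of the uniform measure on the first $k$ of them. There are only finitely many subfamilies $F_x$, so $\beta_k\to\beta(\nu)$ almost surely.

Condition on the first $2k$ sets up to their order. The first $k$ sets then form a uniformly random half. An intersecting subfamily of this half lies in a maximal intersecting subfamily of the $2k$ sets. By Theorem \ref{count} there are at most $(2k)^c$ of these, and each has at most $2k\beta_{2k}$ members. Hoeffding's inequality gives
\[\Prob(\beta_k>\beta_{2k}+t)\leq(2k)^ce^{-2t^2k}.\]

We apply this with $k=2^jn$ and $t=t_j=\frac{\gamma}{5}2^{-j/3}$, for all $j\geq0$. Note that $\sum_jt_j<\gamma$ and $2^{j/3}\geq1+j/5$. Writing $A=\gamma^2n/25$, we obtain
\[\Prob\big(\beta_n>\beta(\nu)+\gamma\big)\leq\sum_{j\geq0}(2^{j+1}n)^ce^{-2A2^{j/3}}\leq(2n)^ce^{-2A}\sum_{j\geq0}\big(2^ce^{-2A/5}\big)^j.\]
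If $n\geq K\gamma^{-2}\log(2/\gamma)$ and $K$ is large enough, then the last sum is at most $2$ and $2(2n)^c\leq e^A$. The probability is then at most $e^{-A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frac}]
Let $\nu$ be uniform on $F$, and write $\beta=\beta(\nu)$. Then $q$ independent sets from $\nu$ intersect with probability at least $\alpha$, since repetitions can only increase this probability.

Fix $\gamma\in(0,1]$ and let $N=\lceil Kq\gamma^{-3}\rceil$, where $K$ is so large that Theorem \ref{sampling} applies and $e^{-\gamma^2N/25}\leq\gamma^q$. Regard the $q$ sets as a random $q$-tuple from a sample of size $N$. If they intersect, then they lie in one of the at most $N^c$ maximal intersecting subfamilies of the sample. Hence
\begin{equation}\label{tuples}
\alpha\leq N^c\,\E\big[\beta(\nu_N)^q\big]\leq N^c\big((\beta+\gamma)^q+\gamma^q\big)\leq K\big(q\gamma^{-3}\big)^c(\beta+\gamma)^q.
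\end{equation}
Taking $\gamma=1/q$ gives $\beta\geq\alpha^{1/q}(Kq^{4c})^{-1/q}-1/q$. The theorem follows, since $e^{-t}\geq1-t$.
\end{proof}

{\em Remark.} Taking $q=3c+1$ and $\gamma=\beta$ in \eqref{tuples} gives $\beta\geq\alpha/K$. This is a fractional Helly theorem for tuples of a fixed size, as in \cite[Theorem 1.1]{HL}.

\section{Cuttings}\label{sec:cuttings}

We first construct cuttings whose size depends logarithmically on the number of points to be dominated. This dependence is then removed by iteration, as is commonly done for $\eps$-approximations. We state the iteration in a form that also applies in section \ref{sec:approx}.

\begin{lemma}\label{iterate}
Suppose that a relation ``$Q$ is a $\delta$-replacement for $P$'' is defined on the finite non-empty multisets in $X$, for all $\delta\geq0$, and that it has the following properties:
\begin{enumerate}
\item Every $P$ is a $\delta$-replacement for itself, for every $\delta\geq0$.
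\item A $\delta'$-replacement for a $\delta$-replacement for $P$ is a $(\delta+\delta')$-replacement for $P$.
\item If $|P|\geq2$ and $\delta\in(0,1)$, then $P$ has a $\delta$-replacement of size at most $L\delta^{-b}(\log|P|)^a$.
\end{enumerate}
Then for every $\eps\in(0,1)$, every $P$ has an $\eps$-replacement of size at most $L'\eps^{-a-b}$, where $L'$ depends only on the positive constants $L$, $a$, and $b$.
\end{lemma}

\begin{proof}
Choose $M_0$ such that $L(\log M)^{a+b}\leq\sqrt M$ for all $M\geq M_0$, and let $M^*=\max\{M_0,e^{4/\eps}\}$. As long as the current multiset has size $M>M^*$, apply (3) with $\delta=1/\log M$. At each step $\log M$ is at least halved, so $\delta$ is at least doubled. The last value of $\delta$ is at most $\eps/4$, so the errors add up to at most $\eps/2$.

We arrive at a multiset of size at most $M^*$. Unless it is a single point, we apply (3) once more with $\delta=\eps/2$. The result has size at most $L(2/\eps)^b(\log M^*)^a$.
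\end{proof}

Domination is transitive in the required sense: if $y$ $\delta$-dominates $x$ and $z$ $\delta'$-dominates $y$, then $z$ $(\delta+\delta')$-dominates $x$.

\begin{lemma}\label{logcutting}
Let $(F,\nu)$ be a weighted family, let $P$ consist of $M\geq2$ points, and let $\delta\in(0,1)$. Then there is a set of at most $(K\delta^{-3}\log M)^c$ points such that every point of $P$ is $\delta$-dominated by one of them.
\end{lemma}

\begin{proof}
For $Y\subset P$ let $F_Y=\bigcup_{x\in Y}F_x$. Call $Y$ {\em good} if there is a point $y\in X$ with $\nu(F_Y\setminus F_y)\leq\delta/2$, and {\em bad} otherwise. Let $R$ be a sample of $n=\lceil K\delta^{-3}\log M\rceil$ independent sets from $\nu$.

Suppose $Y$ is bad. If we replace every member of $F\setminus F_Y$ by $X$, we get a weighted family of depth less than $1-\delta/2$. By Theorem \ref{sampling}, the members of $R$ that belong to $F_Y$ have a common point with probability at most $e^{-\delta^2n/100}$. There are at most $M^{3/\delta}$ non-empty sets $Y\subset P$ with $|Y|\leq3/\delta$. So for $K$ large enough we can fix a sample $R$ with the following property:
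\begin{itemize}
\item[($*$)] If $1\leq|Y|\leq3/\delta$ and the members of $R$ in $F_Y$ have a common point, then $Y$ is good.
\end{itemize}

To each $x\in P$ assign a maximal intersecting subfamily of $R$ that contains all the members of $R$ in $F_x$. By Theorem \ref{count}, this partitions $P$ into at most $n^c$ groups. We show that each group $G$ is $\delta$-dominated by a single point.

Start with a one-point set $Y\subset G$. As long as some $x\in G$ has $\nu(F_x\setminus F_Y)>\delta/2$, add $x$ to $Y$. Each addition increases $\nu(F_Y)$ by more than $\delta/2$, so we end with $|Y|\leq1+2/\delta\leq3/\delta$. The members of $R$ in $F_Y$ all belong to the subfamily assigned to $G$, so $Y$ is good by ($*$). Let $y$ be a point with $\nu(F_Y\setminus F_y)\leq\delta/2$. For every $x\in G$ we then have
\[\nu(F_x\setminus F_y)\leq\nu(F_x\setminus F_Y)+\nu(F_Y\setminus F_y)\leq\delta.\qedhere\]
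\end{proof}

\begin{proof}[Proof of Theorem \ref{cutting}]
Call $Q$ a $\delta$-replacement for $P$ if every point of $P$ is $\delta$-dominated by a point of $Q$. By Lemma \ref{logcutting} we may apply Lemma \ref{iterate} with $a=c$ and $b=3c$. We apply it to a finite set $P$ containing one point $x$ for each of the distinct subfamilies $F_x$.
\end{proof}

In $\R^d$ we can determine the exact order of magnitude. We first use the sampling lemma of Clarkson \cite{clarkson} and G\"artner and Welzl \cite{GW} to find a fractional cutting, and then we round it. The use of transitivity to avoid a union bound is in the spirit of Bousquet, Lochet, and Thomass\'e \cite{BLT}.

\begin{proof}[Proof of Theorem \ref{euclid}]
For the lower bound, give equal weight to the $dk$ hyperplanes $\{x_i=j\}$, with $i\in[d]$ and $j\in[k]$. If $\eps<1/(dk)$, then each of the $k^d$ grid points is $\eps$-dominated only by itself.

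For the upper bound, choose one point for each of the distinct subfamilies $F_x$, and replace every member of $F$ by the convex hull of the chosen points that it contains. An $\eps$-cutting for the new family is also an $\eps$-cutting for the old one. So we may assume that all the sets are compact and lie in a box $B$.

For an intersecting family $G$ of these sets, let $v(G)$ be the lexicographically smallest point of $B\cap\bigcap G$. There is a subfamily $G'\subset G$ with $|G'|\leq d$ and $v(G')=v(G)$. To see this, apply Helly's theorem to $G$ together with the convex set of points of $B$ that precede $v(G)$.

Define a finitely supported probability measure $\mu$ on $\R^d$ as follows. Draw $d$ independent sets from $\nu$, and keep each of them with probability $\frac12$. If the resulting family $G$ is intersecting, output $v(G)$, and otherwise output $v(\emptyset)$. Let $D_\delta(x)$ be the set of points that $\delta$-dominate $x$. We claim that for all $x\in\R^d$ and $\delta\in(0,1)$,
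\begin{equation}\label{mass}
\mu(D_\delta(x))\geq a\delta^d,\qquad\text{where }a=\tfrac12(8d)^{-d}.
\end{equation}

Let $n=\lceil2d/\delta\rceil$, and draw independent sets $S_1,\dots,S_{n+1}$ from $\nu$. Let $G$ consist of those that contain $x$. Call $S_i$ {\em essential} if $S_i\in G$ and $v(G\setminus\{S_i\})\notin S_i$. An essential set belongs to every $G'\subset G$ with $v(G')=v(G)$, so at most $d$ sets are essential. Put $y=v(G\setminus\{S_{n+1}\})$, which depends only on $S_1,\dots,S_n$. By symmetry,
\[\E\,\nu(F_x\setminus F_y)=\Prob(S_{n+1}\text{ is essential})\leq\frac{d}{n+1}<\frac\delta2.\]
Hence $y\in D_\delta(x)$ with probability at least $\frac12$.

On the other hand, $y=v(\{S_i\}_{i\in I})$ for some $I\subset[n]$ with $|I|\leq d$. There are at most $(n+1)^d\leq(4d/\delta)^d$ such index sets. For each of them, the probability that $v(\{S_i\}_{i\in I})$ is defined and lies in $D_\delta(x)$ is at most $2^d\mu(D_\delta(x))$. This proves \eqref{mass}.

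Now let $\delta_j=2^{-j}\eps$. We construct finite sets $N_1,N_2,\dots$ in turn. Let $Z_0=\R^d$, and let $Z_j$ be the set of points that are not $(\delta_1+\dots+\delta_j)$-dominated by any point of $N_1\cup\dots\cup N_j$. We will maintain the bound $\mu(Z_j)\leq2^{-(d+1)j}$. Observe that $Z_j\subset Z_{j-1}$, and that transitivity gives
\begin{equation}\label{trapped}
x\in Z_j\quad\Longrightarrow\quad D_{\delta_j}(x)\subset Z_{j-1}\ \text{ and }\ D_{\delta_j}(x)\cap N_j=\emptyset.
\end{equation}

If $\mu(Z_{j-1})<a\delta_j^d$, we set $N_j=\emptyset$ and stop. In this case $Z_j=\emptyset$ by \eqref{mass} and \eqref{trapped}.

Otherwise let $N_j$ consist of
\[k_j=\Big\lceil\frac{(d+1)\mu(Z_{j-1})}{a\delta_j^d}\Big\rceil\leq\frac{(d+2)2^{d+1-j}}{a\eps^d}\]
independent points from $\mu$ conditioned on $Z_{j-1}$. By \eqref{mass} and \eqref{trapped}, each point of $Z_{j-1}$ remains in $Z_j$ with probability at most $e^{-(d+1)}$. So we can fix $N_j$ with $\mu(Z_j)\leq2^{-(d+1)}\mu(Z_{j-1})$.

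The process stops, because $\mu(Z_{j-1})/\delta_j^d\leq2^{d+1-j}\eps^{-d}$ tends to zero. The union of the sets $N_j$ is then an $\eps$-cutting of size at most $\sum_jk_j=O_d(\eps^{-d})$.
\end{proof}

{\em Remark.} The hyperplanes at the end of section \ref{sec:count} show in the same way that the best exponent in Theorem \ref{cutting} is $2^{\Theta(r)}$.

\section{One-sided approximants}\label{sec:approx}

The idea is to replace each convex set by the hull of a few random points in it. Theorem \ref{sampling} shows that this hardly reduces the depth, and the smaller sets are few enough for a union bound. We may assume that $2\leq h\leq r-1$. We need the following weak form of Tverberg's theorem.

\begin{lemma}[Jamison \cite{jamison}]\label{jamison}
For $k\geq2$, every multiset of $r^{\lceil\log_2k\rceil}$ points can be partitioned into $k$ parts whose convex hulls have a common point.
\end{lemma}

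\begin{lemma}\label{hulls}
Let $\mu$ be a finitely supported probability measure on $X$, and let $j\leq h$. The convex hulls of $j$ independent samples of $\ell$ points from $\mu$ have a common point with probability at least $1-2e^{-\ell/K}$.
\end{lemma}

\begin{proof}
Let $t=r^{\lceil\log_2h\rceil}$, and suppose first that $\ell=t$. Denote the samples by $z_{i,1},\dots,z_{i,t}$, for $i\in[j]$. Choose a map $\sigma:[t]\to[j]$ uniformly at random. The sequence $z_{\sigma(1),1},\dots,z_{\sigma(t),t}$ is independent of $\sigma$, and by Lemma \ref{jamison} it has a partition into $j$ parts whose hulls have a common point. With probability at least $h^{-t}$ the map $\sigma$ describes such a partition, and then the hulls of the $j$ samples intersect.

For general $\ell$, split each sample into $\lfloor\ell/t\rfloor$ blocks of size $t$. The probability of failure is at most $(1-h^{-t})^{\lfloor\ell/t\rfloor}\leq2e^{-\ell/K}$.
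\end{proof}

\begin{lemma}\label{logapprox}
For every $\delta\in(0,1)$, every multiset $P$ of $M\geq2$ points has a one-sided $5\delta$-approximant of size at most $K\delta^{-2h-4}\log M$.
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform measure on $P$, and set
\[k=\lceil K_1\delta^{-2}\log(2/\delta)\rceil,\qquad\eta=\delta k^{-h},\qquad s=\lceil K_2\eta^{-1}\log(2/\eta)\rceil,\]
where $K_1$ and $K_2$ are large constants depending on $r$. Note that $s\leq K\delta^{-2h-2}$. For a subset $A$ of the support of $\mu$, define a random convex set $\widehat A$ as follows: draw $s$ independent points from $\mu$, and take the convex hull of those that lie in $A$.

We claim that for every probability distribution $\pi$ on such subsets there is a point $y\in X$ with
\begin{equation}\label{claim}
\Prob_{A\sim\pi}\big(y\in\widehat A\,\big)\geq\E_{A\sim\pi}\,\mu(A)-4\delta.
\end{equation}
Let $\nu$ be the distribution of $\widehat A$, where $A\sim\pi$. We have to bound $\beta(\nu)$ from below. For $K_1$ large enough, Theorem \ref{sampling} gives
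\begin{equation}\label{expected}
\E\,\beta(\nu_k)\leq\beta(\nu)+\delta+e^{-\delta^2k/25}\leq\beta(\nu)+2\delta.
\end{equation}

The measure $\nu_k$ is obtained by drawing $A_1,\dots,A_k$ from $\pi$, and then drawing $\widehat A_1,\dots,\widehat A_k$ independently. Fix $A_1,\dots,A_k$, and let $m=\frac1k\sum_i\mu(A_i)$. Suppose that $m>\delta$. Call a point {\em light} if it lies in an intersection of at most $h$ of the sets $A_i$ that has measure less than $\eta$. The light points have total measure at most $k^h\eta=\delta$. So there is a point $x$ which is not light and for which $J=\{i:x\in A_i\}$ has at least $(m-\delta)k$ elements.

Let $I\subset J$ with $1\leq|I|\leq h$, and put $A_I=\bigcap_{i\in I}A_i$. Then $\mu(A_I)\geq\eta$. By Chernoff's bound, with probability at least $1-he^{-\eta s/8}$, each of the samples defining the sets $\widehat A_i$, $i\in I$, has at least $\eta s/2$ points in $A_I$. Given their numbers, these points are independent and distributed according to $\mu$ conditioned on $A_I$. Lemma \ref{hulls} now shows that
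\[\Prob\Big(\bigcap_{i\in I}\widehat A_i=\emptyset\Big)\leq he^{-\eta s/8}+2e^{-\eta s/(2K)}\leq\eta,\]
provided $K_2$ is large enough.

There are at most $k^h$ sets $I$. By the definition of the Helly number, the sets $\widehat A_i$ with $i\in J$ therefore have a common point with probability at least $1-\delta$. So, given $A_1,\dots,A_k$, the expected depth of $\nu_k$ is at least $m-2\delta$. This holds trivially when $m\leq\delta$. Averaging over $A_1,\dots,A_k$ and using \eqref{expected}, we obtain \eqref{claim}.

There are finitely many sets $A$, and only finitely many ways in which a point $y$ can lie in their convex hulls. So the minimax theorem applies to \eqref{claim}. It gives a finitely supported probability measure $\lambda$ on $X$ such that
\[\E\,\lambda(\widehat A)\geq\mu(A)-4\delta\qquad\text{for every }A.\]
Consequently, every convex set $S$ contains a set $A'$ of at most $s$ points of $P$ with $\lambda(\conv A')\geq P(S)-4\delta$.

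Let $Q$ consist of $\lceil s\delta^{-2}\log(M+1)\rceil$ independent points from $\lambda$. For a fixed $A'$, Hoeffding's inequality shows that $Q(\conv A')<\lambda(\conv A')-\delta$ has probability at most $(M+1)^{-2s}$. There are at most $(M+1)^s$ possible sets $A'$, so with positive probability this happens for none of them. In that case $Q(S)\geq P(S)-5\delta$ for every convex set $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
A one-sided $\delta'$-approximant for a one-sided $\delta$-approximant for $P$ is a one-sided $(\delta+\delta')$-approximant for $P$. By Lemma \ref{logapprox} we may therefore apply Lemma \ref{iterate} with $a=1$ and $b=2h+4$.
\end{proof}

\section{A characterization of bounded Radon number}\label{sec:converse}

\begin{proof}[Proof of Theorem \ref{converse}]
By Theorems \ref{count}, \ref{sampling}, \ref{cutting}, and \ref{approx}, statement (1) implies the other four.

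Suppose now that the Radon number is infinite. For every $M\geq2$ there is then a set $P$ of $2^M$ points in which any two disjoint subsets have disjoint convex hulls. Identify $P$ with $\{0,1\}^M$. For $i\in[M]$, let $U_i$ and $V_i$ be the convex hulls of the points whose $i$th coordinate is $0$ and $1$, respectively. Then $U_i\cap V_i=\emptyset$, while any choice of one set from each pair has a common point.

These $2M$ sets have $2^M$ maximal intersecting subfamilies, so (2) fails.

Let $\nu$ be uniform on the $2M$ sets, so that $\beta(\nu)=\frac12$. A sample of $n$ sets has a common point unless it contains both members of a pair, and the latter has probability at most $n^2/M$. So (3) fails.

A point $y$ lies in at most one set from each pair. If it $\frac18$-dominates $x\in P$, then it lies in at least $\frac34M$ of the $M$ sets containing $x$. By Hoeffding's inequality this holds for at most an $e^{-M/8}$ fraction of the points $x\in P$. So every $\frac18$-cutting has size at least $e^{M/8}$, and (4) fails.

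For (5) we follow Moran and Yehudayoff \cite{MY}. A one-sided $\frac18$-approximant $Q$ for $P$ meets the convex hull of every subset of size $|P|/4$. Color each such subset by a point of $Q$ in its hull. Disjoint subsets receive different colors. By Lov\'asz's theorem \cite{lovasz}, such a coloring of the $k$-subsets of an $n$-set, with $n\geq2k$, needs at least $n-2k+2$ colors. Hence $|Q|>|P|/2$, and (5) fails.
\end{proof}

{\em Remark.} Our results do not settle the two best known quantitative questions in this area. We do not determine how the Tverberg numbers depend on the Radon number (see \cite{CHJL, palvolgyi}). Nor do we improve the exponent in the $(p,d+1)$ theorem of Alon and Kleitman \cite{AK}, for which Keller \cite{keller} recently proved the lower bound $p^{d-o(1)}$. The obstacle in the second problem is that a cutting serves all but a small fraction of a given weighted family, whereas a transversal has to meet every member.

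\begin{thebibliography}{99}

\bibitem{alekseev} V.~E. Alekseev, On the number of maximal independent sets in graphs from hereditary classes (in Russian), in: {\em Combinatorial-Algebraic Methods in Discrete Optimization}, Univ. of Nizhny Novgorod, 1991, 5--8.

\bibitem{akmm} N. Alon, G. Kalai, J. Matou\v{s}ek, and R. Meshulam, Transversal numbers for hypergraphs arising in geometry, {\em Adv. in Appl. Math.} 29 (2002), 79--101.

\bibitem{AK} N. Alon and D.~J. Kleitman, Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem, {\em Adv. Math.} 96 (1992), 103--112.

\bibitem{balas} E. Balas and C.~S. Yu, On graphs with polynomially solvable maximum-weight clique problem, {\em Networks} 19 (1989), 247--253.

\bibitem{BLT} N. Bousquet, W. Lochet, and S. Thomass\'e, A proof of the Erd\H{o}s--Sands--Sauer--Woodrow conjecture, {\em J. Combin. Theory Ser. B} 137 (2019), 316--319.

\bibitem{BN} B. Bukh and G. Nivasch, One-sided epsilon-approximants, in: {\em A Journey Through Discrete Mathematics}, Springer, 2017, 343--356.

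\bibitem{CF} B. Chazelle and J. Friedman, A deterministic view of random sampling and its use in geometry, {\em Combinatorica} 10 (1990), 229--249.

\bibitem{CHJL} M. Cho, A.~F. Holmsen, A. Jung, and H. Liu, Strong invariants and Tverberg numbers in convexity spaces, arXiv:2607.29403 (2026).

\bibitem{clarkson} K.~L. Clarkson, Las Vegas algorithms for linear and integer programming when the dimension is small, {\em J. ACM} 42 (1995), 488--499.

\bibitem{farber} M. Farber, On diameters and radii of bridged graphs, {\em Discrete Math.} 73 (1989), 249--260.

\bibitem{GW} B. G\"artner and E. Welzl, A simple sampling lemma: analysis and applications in geometric optimization, {\em Discrete Comput. Geom.} 25 (2001), 569--590.

\bibitem{haussler} D. Haussler, Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik--Chervonenkis dimension, {\em J. Combin. Theory Ser. A} 69 (1995), 217--232.

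\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, {\em J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HL} A.~F. Holmsen and D. Lee, Radon numbers and fractional Helly theorems, {\em Israel J. Math.} 241 (2021), 433--447. (Numbering follows the 2019 arXiv version.)

\bibitem{HP} A.~F. Holmsen and Z. Pat\'akov\'a, The fractional Helly number for separable convexity spaces, preprint (2024).

\bibitem{jamison} R.~E. Jamison-Waldner, Partition numbers for trees and ordered sets, {\em Pacific J. Math.} 96 (1981), 115--140.

\bibitem{keller} C. Keller, Improved lower bound on the Hadwiger--Debrunner numbers, arXiv:2611.29166 (2026).

\bibitem{KS} C. Keller and S. Smorodinsky, A colorful extension of VC-dimension and geometric applications, arXiv:2607.10496 (2026).

\bibitem{levi} F.~W. Levi, On Helly's theorem and the axioms of convexity, {\em J. Indian Math. Soc.} 15 (1951), 65--76.

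\bibitem{lovasz} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, {\em J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{MY} S. Moran and A. Yehudayoff, On weak $\eps$-nets and the Radon number, {\em Discrete Comput. Geom.} 64 (2020), 1125--1140.

\bibitem{palvolgyi} D. P\'alv\"olgyi, Radon numbers grow linearly, {\em Discrete Comput. Geom.} 68 (2022), 165--171.

\bibitem{patakova} Z. Pat\'akov\'a, Bounding Radon numbers via Betti numbers, {\em Int. Math. Res. Not.} (2024).

\bibitem{radon} J. Radon, Mengen konvexer K\"orper, die einen gemeinsamen Punkt enthalten, {\em Math. Ann.} 83 (1921), 113--115.

\bibitem{sauer} N. Sauer, On the density of families of sets, {\em J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{shelah} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, {\em Pacific J. Math.} 41 (1972), 247--261.

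\bibitem{VC} V.~N. Vapnik and A.~Ya. Chervonenkis, On the uniform convergence of relative frequencies of events to their probabilities, {\em Theory Probab. Appl.} 16 (1971), 264--280.

\end{thebibliography}

\end{document}
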